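# Nonergodic magnetization in XYZ spin-1/2 chains: commensurate and incommensurate couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The XYZ chain has no continuous symmetry, and the conserved operators generated by its transfer matrix are orthogonal to the magnetization. We prove that the magnetization along the axis of weakest coupling nevertheless fails to relax, for all couplings $J_x>J_y>|J_z|$. The responsible operators are obtained by differentiating an elliptic transfer operator with respect to a representation parameter at its scalar point. They are conserved up to boundary terms at every coupling, and quasilocal at commensurate couplings. We compute their inner products and solve the resulting Mazur–Suzuki variational problem. This gives an explicit positive lower bound on the infinite-temperature plateau of the magnetization autocorrelation, which equals the known exact value in the free fermion case. On a dense set of couplings all three components of the magnetization have a plateau. We also bound the change of the magnetization in an arbitrary translationally invariant state, uniformly in time.

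## 1. Introduction

Niemeijer found that the transverse magnetization of the anisotropic XY chain does not return to equilibrium [1]. Mazur's inequality explains this through the overlap of the magnetization with conserved operators [2,3], which in that model are free fermion occupation numbers. The interacting version of the question concerns Baxter's XYZ chain [4], and there the argument gives nothing. The local conserved operators [5,6] commute with the three global spin flips, while each component of the magnetization is odd under two of them. The same obstruction applies to the fused transfer matrices, which are the usual source of generalized Gibbs ensembles [7]. To our knowledge it has remained open whether the magnetization relaxes for any choice of three nonzero couplings of different moduli.

A similar obstruction for the spin current of the XXZ chain was overcome in Refs. [8–11]. The idea, in the form given by Prosen [10], is to use a non-unitary representation in the auxiliary space. One differentiates the transfer operator with respect to a representation parameter at the scalar point, and the derivative is extensive and has an odd component. Later developments include semicyclic charges [12] and non-commuting transfer matrices [13], again for the XXZ chain. For the XYZ chain one knows helical product eigenstates [14,15], bases of helices with kinks [14,16], degeneracies at roots of unity [17], and an edge zero mode [18]. These results do not decide the relaxation of bulk observables.

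Here we apply the idea of Ref. [10] to the elliptic Lax operator and answer the question. On a suitable line of spectral parameters, the Lax operator at the scalar point splits into two orthogonal projectors. Its derivative then counts kinks in an orthonormal version of Baxter's basis. The conservation of the kink number is implicit in Refs. [14,16], and an orthonormal basis of this kind was used for the XX chain in Ref. [19]. What we add is that the kink number has an extensive norm and an extensive overlap with the magnetization, and that all its inner products can be computed.

Sections 2 and 3 construct the operators and prove their conservation. Section 4 computes their inner products and proves quasilocality, and section 5 treats spin flip parity. Section 6 contains the main results: Theorems 1 and 2 on the infinite-temperature plateau, and Theorem 3 on arbitrary initial states.

### 1.1 The XYZ model

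Let

$$h=\sum_{\alpha=x,y,z}J_\alpha\,\sigma^\alpha\otimes\sigma^\alpha,\qquad H_n=\sum_{j=1}^{n-1}h_{j,j+1},\qquad M^\alpha_n=\sum_{j=1}^n\sigma^\alpha_j .$$

By permuting axes and rescaling time we may take $J_x=1\ge|J_y|\ge|J_z|$. If $J_y<0$, rotating every second spin by $\pi$ about the $x$ axis changes the signs of $J_y$ and $J_z$. In that case our statements about $M^z$ refer to the staggered magnetization of the original chain. Leaving aside the XXZ cases, we assume $1>J_y>|J_z|$ and write

$$J_y=\operatorname{dn}\eta,\qquad J_z=\operatorname{cn}\eta,\qquad k^2=\frac{J_x^2-J_y^2}{J_x^2-J_z^2}\in(0,1),\qquad 0<\eta<2K. \tag{1}$$

Jacobi functions have modulus $k$ unless another is displayed. The symbols $k',K,K',E$ and $q=e^{-\pi K'/K}$ have their usual meaning [20].

We call $\eta$ *commensurate* if $\eta=2Kl/m$ with coprime integers $0<l<m$. We then put $\kappa=K/m$, and write $k_m,k'_m,K_m$ for the moduli and quarter period belonging to the nome $q^m$. For incommensurate $\eta$ we put $m=\infty$ and $K_\infty=\pi/2$.

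Let $(A,B)=\operatorname{tr}(A^\dagger B)/\operatorname{tr}\mathbb 1$, with norm $\|\cdot\|_{\rm HS}$, and let $\|\cdot\|$ be the operator norm. With the dynamics of the infinite chain, define

$$C_\alpha(t)=\sum_{j\in\mathbb Z}\big(\sigma^\alpha_0,\sigma^\alpha_j(t)\big),\qquad D_\alpha=\lim_{T\to\infty}\frac1T\int_0^TC_\alpha(t)\,dt . \tag{2}$$

The magnetization $M^\alpha$ is *ergodic* at infinite temperature if $D_\alpha=0$.

We use two standard consequences of the Lieb–Robinson bound [21]. Let $M_n(t)$ denote $M_n^\alpha$ evolved in the infinite chain. Let $M_n'(t)$ denote it evolved with $H_n$ plus any Hermitian term of norm at most one on site 1. Then, uniformly for bounded $t,t'$ and in the added term,

$$\|M_n(t)-M'_n(t)\|=O(1),\qquad \frac1n\big(M_n(t'),M_n(t)\big)\to C_\alpha(t-t'). \tag{3}$$

Thus $C_\alpha$ is positive definite, and $D_\alpha$ is the mass of its spectral measure at zero frequency. In particular,

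$$D_\alpha=\inf_{T>0}\frac1{T^2}\int_0^T\!\!\int_0^TC_\alpha(t-t')\,dt\,dt' . \tag{4}$$

Each term on the right is continuous in the couplings, so $D_\alpha$ is upper semicontinuous.

## 2. The elliptic Lax operator at the scalar point

For real $x,y$, introduce the unit vector

$$\vec n(x,y)=(g_1\operatorname{sn}x,\ g_2\operatorname{cn}x,\ g_3\operatorname{dn}x),\qquad (g_1,g_2,g_3)=(\operatorname{dn},\operatorname{cn},\operatorname{sn})(y,k'). \tag{5}$$

A dot will denote $\partial_y$. We have

$$\dot g_1=-k'^2g_2g_3,\qquad \dot g_2=-g_1g_3,\qquad \dot g_3=g_1g_2, \tag{6}$$

$$\dot g_3g_1-g_3\dot g_1=g_2,\qquad \dot g_3g_2-g_3\dot g_2=g_1,\qquad \dot g_1g_2-g_1\dot g_2=k^2g_3, \tag{7}$$

and $|\dot{\vec n}|^2=1-k^2\operatorname{sn}^2x-k'^2g_3^2\le1$.

The auxiliary space consists of functions of $x$. With the projectors $P_\pm(x)=\frac12(1\pm\vec n(x,y)\cdot\vec\sigma)$, set

$$\mathbf L=\sum_{\epsilon=\pm1}e^{\epsilon\lambda}P_\epsilon(x)\,e^{\epsilon\eta\partial_x}. \tag{8}$$

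Up to conventions, this is Sklyanin's Lax operator for spin zero [22]. The spectral parameter is $y$, and the representation parameter $\lambda$ is a Bloch exponent. The value $\lambda=0$ is the scalar point, where $\mathbf L$ acts on constant functions as the identity.

In the products below, $\otimes$ refers to the spins, and the auxiliary operators are composed. The following relation is of Sutherland's type [23]. We verify it directly, so that nothing depends on the conventions of Ref. [22].

**Lemma 1.** *One has*

$$[h,\mathbf L\otimes\mathbf L]=2i\operatorname{sn}\eta\,\big(\dot{\mathbf L}\otimes\mathbf L-\mathbf L\otimes\dot{\mathbf L}\big). \tag{9}$$

**Proof.** We compare the coefficients of $e^{2\eta\partial_x}$, $e^{-2\eta\partial_x}$ and $1$. The factors containing $\lambda$ are the same on both sides, so take $\lambda=0$.

Put $a=\vec n(x,y)$, $b=\vec n(x+\eta,y)$ and $J=\operatorname{diag}(J_x,J_y,J_z)$. Let $(s_i,c_i,d_i)$ be the values of $(\operatorname{sn},\operatorname{cn},\operatorname{dn})$ at $\eta$, $x$ and $x+\eta$, for $i=0,1,2$ respectively. Expanding in Pauli matrices, the first comparison amounts to

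$$(Jb)\times a=s_0\dot a,\qquad (Ja)\times b=-s_0\dot b, \tag{10}$$

$$\sum_\beta\varepsilon_{\alpha\beta\gamma}(J_\alpha a_\beta-J_\gamma b_\beta)=s_0(\dot a_\gamma b_\alpha-a_\gamma\dot b_\alpha). \tag{11}$$

By (6), the three components of the first equation in (10) reduce to

$$c_0c_1d_2-d_0d_1c_2=k'^2s_0s_1,\qquad d_1s_2-c_0s_1d_2=s_0c_1,\qquad c_1s_2-d_0s_1c_2=s_0d_1 .$$

For $\alpha=\gamma$, both sides of (11) vanish. By (7), the cases $(\alpha,\gamma)=(1,3),(2,3),(2,1)$ reduce to

$$c_1-c_0c_2=s_0d_1s_2,\qquad c_0s_2-d_0s_1=s_0d_1c_2,\qquad d_0d_1-d_2=k^2s_0s_1c_2 .$$

All six identities follow by inserting the addition formulas for $s_2,c_2,d_2$. The substitution $(x,\eta)\to(x+\eta,-\eta)$ exchanges $a$ and $b$ and gives the remaining cases of (10) and (11).

For the coefficient of $e^{-2\eta\partial_x}$, replace $\eta$ by $-\eta$ in the identity just proved and apply the antiautomorphism $\vec\sigma\to-\vec\sigma$. This fixes $h$, exchanges $P_+$ and $P_-$, and reverses commutators.

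Finally, the three coefficients sum to zero on each side of (9), because $P_++P_-=1$. Hence the third coefficients agree as well. ∎

## 3. Almost conserved operator family for open boundaries

Apply $\mathbf L^{\otimes n}$ to the constant function and evaluate at $x$. The result is the transfer operator

$$W_n(x,y;\lambda)=\sum_{\epsilon_1,\dots,\epsilon_n}e^{\lambda(\epsilon_1+\dots+\epsilon_n)}\,\Pi_{\epsilon_1\dots\epsilon_n},\qquad \Pi_{\epsilon_1\dots\epsilon_n}=\bigotimes_{j=1}^nP_{\epsilon_j}(x_j),$$

where $x_1=x$ and $x_{j+1}=x_j+\epsilon_j\eta$.

The $\Pi$'s are mutually orthogonal rank one projectors, since two different sequences give orthogonal factors at the first site where they differ. They describe a sequential measurement: spin $j$ is measured along $\vec n(x_j,y)$, and the outcome determines the next axis.

**Definition.** Our operator family is the derivative at the scalar point,

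$$Z_n(x,y)=\partial_\lambda W_n\big|_{\lambda=0}=\sum_{j=1}^nq_j(x),\qquad q_j(x)=\sum_{\epsilon_1,\dots,\epsilon_{j-1}}\Pi_{\epsilon_1\dots\epsilon_{j-1}}\otimes\vec n(x_j,y)\cdot\vec\sigma . \tag{12}$$

Here $q_j$ acts on the sites $1,\dots,j$.

**Lemma 2.** *Let $H'_n=H_n+\operatorname{sn}\eta\,(\dot{\vec n}\times\vec n)(x,y)\cdot\vec\sigma_1$. For every $\eta$,*

$$\|Z_n\|^2_{\rm HS}=n,\qquad \big\|[H'_n,Z_n]\big\|\le2 . \tag{13}$$

**Proof.** The eigenvalues of $Z_n$ are the sums $\epsilon_1+\dots+\epsilon_n$, one for each sequence. This gives the first statement.

Summing (9) over the bonds gives

$$[H_n,\mathbf L^{\otimes n}]=2i\operatorname{sn}\eta\,\big(\dot{\mathbf L}\otimes\mathbf L^{\otimes(n-1)}-\mathbf L^{\otimes(n-1)}\otimes\dot{\mathbf L}\big).$$

Since $[(\dot{\vec n}\times\vec n)\cdot\vec\sigma,P_\epsilon]=-2i\dot P_\epsilon$, the boundary field cancels the first term after evaluation at $x$. In the second term, $\dot{\mathbf L}$ maps the constant function to $\sinh\lambda\ \dot{\vec n}\cdot\vec\sigma$. Differentiating at $\lambda=0$, we obtain

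$$[H'_n,Z_n]=-2i\operatorname{sn}\eta\sum_{\epsilon_1,\dots,\epsilon_{n-1}}\Pi_{\epsilon_1\dots\epsilon_{n-1}}\otimes\dot{\vec n}(x_n,y)\cdot\vec\sigma .$$

The operator on the right is block diagonal, with blocks of norm at most 2. ∎

## 4. Inner products and proof of quasilocality

### 4.1 A Markov chain for the inner products

Take two members of the family, with parameters $(x,y)$ and $(x',y')$. Then

$$(\Pi_\epsilon,\Pi'_{\epsilon'})=\prod_{j=1}^n\frac{1+\epsilon_j\epsilon'_jc_j}4,\qquad c_j=\vec n(x_j,y)\cdot\vec n(x'_j,y').$$

This is the law of a Markov chain $(x_j,x'_j)$. Given the past, $\epsilon_j$ and $\epsilon_j'$ have mean zero and covariance $c_j$. Therefore

$$(q_j,q'_j)=\mathbb E\,c_j,\qquad \big(Z_n(x,y),Z_n(x',y')\big)=\sum_{j=1}^n\mathbb E\,c_j . \tag{14}$$

Introduce the variables

$$s=\frac{x+x'}2,\qquad d=\frac{x-x'}2,\qquad \Sigma=\frac{y+y'}2,\qquad \delta=\frac{y-y'}2 .$$

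In one step, $s$ moves by $\pm\eta$ with probability $(1+c)/4$ each, or $d$ moves by $\pm\eta$ with probability $(1-c)/4$ each.

Write $S_1=\operatorname{sn}^2s$, $S_2=\operatorname{sn}^2d$, $p=\operatorname{dn}^2(\Sigma,k')$ and $\tau=\operatorname{sn}^2(\delta,k')$. The products $\operatorname{sn}x\operatorname{sn}x'$, $\operatorname{cn}x\operatorname{cn}x'$ and $\operatorname{dn}x\operatorname{dn}x'$ equal

$$S_1-S_2,\qquad 1-S_1-S_2+k^2S_1S_2,\qquad 1-k^2S_1-k^2S_2+k^2S_1S_2,$$

each divided by $1-k^2S_1S_2$. The same formulas hold for $y,y'$ with modulus $k'$. Substituting into $c=\vec n\cdot\vec n'$, one finds that both probabilities factorize:

$$\frac{1-c}2=\frac{(p-k^2S_1)\big(\tau+(1-\tau)S_2\big)}{\mathcal N},\qquad \frac{1+c}2=\frac{(1-\tau+k^2\tau S_1)(1-pS_2)}{\mathcal N}, \tag{15}$$

where $\mathcal N=(1-k^2S_1S_2)(1-\tau+p\tau)$.

### 4.2 The kernel at commensurate couplings

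Define

$$\zeta_m(w)=\frac{i\kappa}\pi\,\partial_w\log\vartheta_1\Big(\frac{\pi w}{2\kappa},q^m\Big),$$

and let $\zeta_1$ be the same expression with $m=1$, $\kappa=K$. The function $\zeta_m$ is odd, has period $2\kappa$, and satisfies $\zeta_m(w+2iK')=\zeta_m(w)+1$. By the product formula for $\vartheta_1$, it is the average of the $m$ translates of $\zeta_1$ by multiples of $2\kappa$. We also need

$$R(y)=\zeta_1(K+iy)=\frac1\pi\int_0^y\big(E-k'^2K\operatorname{sn}^2(a,k')\big)\,da . \tag{16}$$

This function is real on the real axis and analytic for $|\operatorname{Im}y|<K$, and $R(y+2K')=R(y)+1$.

**Lemma 3.** *For commensurate $\eta$ and $y\pm y'\notin2K'\mathbb Z$,*

$$\lim_{n\to\infty}\frac1n\big(Z_n(x,y),Z_n(x',y')\big)=\frac{\Phi(d)+\Phi(s+iK')}{\Phi(d)-\Phi(s+iK')}, \tag{17}$$

*where $\Phi(w)=\zeta_m(w+i\delta)-\zeta_m(w-i\delta)-R(y)+R(y')$.*

**Proof.** Put

$$\phi(w)=\frac{1-p\operatorname{sn}^2w}{\tau+(1-\tau)\operatorname{sn}^2w}.$$

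Since $\operatorname{sn}(s+iK')=1/(k\operatorname{sn}s)$, Eq. (15) is equivalent to

$$c=\frac{\phi(d)+\phi(s+iK')}{\phi(d)-\phi(s+iK')}.$$

Modulo $2K$, the pair $(s,d)$ takes $m^2$ values. Our assumption gives $k^2<p<1$ and $0<\tau<1$. All transition probabilities in (15) are then positive, so the chain is irreducible.

The chain is reversible with respect to the positive weight $\phi(d)-\phi(s+iK')$. Indeed, this weight times $1+c$ is independent of $s$, and this weight times $1-c$ is independent of $d$. The stationary mean of $c$ is therefore obtained by replacing $\phi$, in the formula for $c$, with its average over translates by multiples of $2\kappa$.

The function $\phi$ is even and elliptic of order two. It has poles at $\pm i\delta$ and zeros at $\pm(K+i\Sigma)$. Hence it is a constant multiple of

$$\zeta_1(w+i\delta)-\zeta_1(w-i\delta)-\zeta_1(K+iy)+\zeta_1(K+iy').$$

The average of this function is $\Phi$. Eq. (14) and the ergodic theorem for finite Mark chains give (17). ∎

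### 4.3 Quasilocality

**Lemma 4.** *Let $\eta$ be commensurate and $|y|<K'$. There are constants $\gamma,\xi>0$ such that, for $j\ge r\geq 1$ and any $x'\in x+(j-r)\eta+2\eta\mathbb Z$,*

$$\|q_j(x)-\mathbb 1\otimes q_r(x')\|_{\rm HS}\le\gamma e^{-\xi r},$$

*where $q_r(x')$ acts on the sites $j-r+1,\dots,j$.*

**Proof.** Given the first $j-r$ outcomes, $q_j(x)$ acts as $q_r(x'')$ for some $x''\in x'+2\eta\mathbb Z$. It therefore suffices to bound

$$\|q_r(x'')-q_r(x')\|^2_{\rm HS}=2\,\mathbb E(1-c_r).$$

Here $\tau=0$ and $p>k^2$, and $d$ takes values in $\eta\mathbb Z$. By (15), $d$ jumps with probability at least $(p-k^2)\operatorname{sn}^2d$. At $d\in2K\mathbb Z$ it stops, and there $c=1$. Since $d$ takes only $m$ values modulo $2K$, the probability that it has not stopped after $r$ steps decays exponentially. ∎

Thus $Z_n$ has quasilocal densities in the Hilbert–Schmidt sense, and these are two-site periodic in the bulk.

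## 5. Spin flip parity

Conjugation by $(\sigma^z)^{\otimes n}$ maps $Z_n(x,y)$ to $Z_n(x+2K,y)$. Conjugation by $(\sigma^x)^{\otimes n}$ maps it to $Z_n(x,y+2K')$. The family therefore has odd components, and we can compute their overlaps with the magnetization.

**Lemma 5.** *For commensurate $\eta$ and $x\in2\kappa\mathbb Z$, or for incommensurate $\eta$ and any $x$,*

$$\lim_{n\to\infty}\frac1n\big(Z_n(x,y),M_n^z\big)=\frac{K_m}K\operatorname{sn}(y,k'). \tag{18}$$

*If $\eta=2Kl/m$ with $l$ even, then also*

$$\lim_{n\to\infty}\frac1n\big(Z_n(\kappa,0),M^x_n\big)=\lim_{n\to\infty}\frac1n\big(Z_n(0,0),M^y_n\big)=\frac{k_mK_m}{kK}. \tag{19}$$

**Proof.** The operator $q_j$ has zero partial trace over site $j$ and acts trivially on later sites. Hence $(q_j,\sigma^\alpha_i)=\delta_{ij}\,\mathbb E\,n_\alpha(x_j,y)$, where $x_j$ is a simple random walk with steps $\pm\eta$.

On averaging over $j$, the harmonic $e^{i\pi\nu x/2K}$ survives precisely when $\nu\eta\in4K\mathbb Z$. Apply this to the Fourier series [20]

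$$\operatorname{dn}x=\frac\pi{2K}\Big(1+4\sum_{\nu\ge1}\frac{q^\nu}{1+q^{2\nu}}\cos\frac{\pi\nu x}K\Big),$$

$$\operatorname{sn}x=\frac{2\pi}{kK}\sum_{\nu\ {\rm odd}}\frac{q^{\nu/2}}{1-q^\nu}\sin\frac{\pi\nu x}{2K},\qquad \operatorname{cn}x=\frac{2\pi}{kK}\sum_{\nu\ {\rm odd}}\frac{q^{\nu/2}}{1+q^\nu}\cos\frac{\pi\nu x}{2K}.$$

In the stated cases the surviving terms are those with $m\mid\nu$, and only the constant term survives when $m=\infty$. For finite $m$ they form the same series with nome $q^m$, up to the prefactor. These are summed using $\operatorname{dn}0=\operatorname{cn}0=\operatorname{sn}K_m=1$ at modulus $k_m$. ∎

## 6. Applications: magnetization plateaus and quenches

### 6.1 Nonergodicity of the magnetization

The following is a Mazur–Suzuki bound for almost conserved operators, in the spirit of Refs. [8,24].

**Lemma 6.** *Let $A_n=\int Z_n(x,y)\,d\nu(x,y)$, where $\nu$ is a finite real signed measure. Then*

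$$D_\alpha\ge\limsup_{n\to\infty}\frac1n\Big[2(A_n,M_n^\alpha)-(A_n,A_n)\Big]. \tag{20}$$

**Proof.** Fix $T$. For each $(x,y)$, use (3) to replace the dynamics by that of $H'_n$. By (13), $Z_n$ then changes by at most $2T$ in norm during a time $T$. Since $Z_n$ and $M_n^\alpha$ both have Hilbert–Schmidt norm $\sqrt n$,

$$(Z_n,M_n(t))=(Z_n,M_n^\alpha)+O(\sqrt n),$$

uniformly in $x,y$ and $0\le t\le T$.

Now expand the nonnegative quantity $\|T^{-1}\int_0^TM_n(t)\,dt-A_n\|^2_{\rm HS}$ and divide by $n$. Let $n\to\infty$ using (3), and take the infimum over $T$ using (4). ∎

**Theorem 1.** *For all couplings $J_x>J_y>|J_z|$,*

$$D_z\ \ge\ \Big(\frac{K_m}K\Big)^2\ \ge\ \Big(\frac\pi{2K}\Big)^2>0 . \tag{21}$$

*On the dense set $\eta=2Kl/m$ with $l$ even, one also has $D_x,D_y\ge(k_mK_m/kK)^2>0$.*

**Proof.** In (20) take $A_n$ to be the optimal multiple of $Z_n(0,K')$, $Z_n(\kappa,0)$ or $Z_n(0,0)$, for $\alpha=z,x,y$ respectively. Then use (13) and Lemma 5. ∎

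For example, $J_x:J_y:J_z=3:2:1$ gives $k^2=5/8$ and $D_z>0.63$.

### 6.2 The bound from the continuous family

Optimizing over $y$ gives a second bound. For finite $m$ define

$$\mathcal D_m(k)=\frac{K_m^4\,k_m'^2}{\pi^2K^2\kappa}\int_{-K'}^{K'}\frac{\big[\operatorname{Im}\operatorname{sn}(a+i\kappa,k')\big]^2}{\operatorname{Im}R(a+i\kappa)}\,da . \tag{22}$$

The denominator equals $(K/\pi)\,\partial_u\log|\vartheta_1(\pi(u+ia)/2K,q)|$ at $u=K-\kappa$. It is positive by the product formula for $\vartheta_1$. Since $E>k'^2K$, we may pass to the limit $m\to\infty$ under the integral, which gives

$$\mathcal D_\infty(k)=\frac{\pi^3}{16K^2}\int_{-K'}^{K'}\frac{\operatorname{cn}^2(a,k')\operatorname{dn}^2(a,k')}{E-k'^2K\operatorname{sn}^2(a,k')}\,da . \tag{23}$$

**Theorem 2.** *For all couplings $J_x>J_y>|J_z|$, one has $D_z\ge\mathcal D_m(k)$. Here $m$ is the denominator of $\eta/2K$, and $m=\infty$ if this number is irrational.*

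**Proof.** First let $\eta$ be commensurate, and set $Y_n(y)=\frac12\big(Z_n(0,y)+Z_n(2\kappa,y)\big)$. We proceed in three steps.

(i) *The kernel.* Let $\mathcal K(y,y')=\lim_n n^{-1}(Y_n(y),Y_n(y'))$. Since $\Phi$ has period $2\kappa$, this is the mean of (17) at $s=d=0$ and at $s=d=\kappa$. At these two points, the oddness and quasiperiodicity of $\zeta_m$ turn (17) into

$$\frac{\zeta_m(u)+\zeta_m(u+iK')-\frac12-R(y)+R(y')}{G(u)},\qquad u=i\delta\ \text{ or }\ u=\kappa+i\delta, \tag{24}$$

where

$$G(u)=\zeta_m(u)-\zeta_m(u+iK')+\tfrac12=\frac{i\kappa}\pi\,\partial_u\log\operatorname{sn}\Big(\frac{K_mu}\kappa,k_m\Big).$$

We have $G(u+2\kappa)=G(u)$ and $G(u+iK')=-G(u)$. The zeros of $G$ are simple and lie at $\kappa+2\kappa\mathbb Z+iK'\mathbb Z$, and its poles cancel those of the $\zeta_m$ terms in the numerator. Consequently

$$\mathcal K(y,y')=\psi(y-y')-\chi(y-y')\big(R(y)-R(y')\big), \tag{25}$$

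where $\psi$ and $\chi$ are meromorphic, have period $2i\kappa$, and have poles only in $2K'\mathbb Z+2i\kappa\mathbb Z$. Explicitly,

$$\chi(2\delta)=\frac1{2G(i\delta)}+\frac1{2G(\kappa+i\delta)} .$$

The function $\chi$ changes sign under a shift by $2K'$. Its pole at zero is simple, with residue

$$\varrho=\frac{\pi\kappa}{K_m^2k_m'^2}.$$

By (24), $\mathcal K$ changes sign when either argument is shifted by $2K'$. For real arguments $|\mathcal K|\le1$, so its singularities on the real axis are removable. For real $y$, the function $\mathcal K(y,\cdot)$ is therefore analytic in the closed strip $|\operatorname{Im}y'|\le\kappa$.

(ii) *Test functions.* Let $\mu$ be a real trigonometric polynomial with $\mu(a+2K')=-\mu(a)$. Define the real function

$$f(y)=\frac{\mu(y-i\kappa)-\mu(y+i\kappa)}{2i}.$$

All integrals below run over $[-K',K']$. If $F$ is antiperiodic and analytic in the closed strip, shifting the contours gives

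$$\int f(y)F(y)\,dy=\int\mu(a)\,\frac{F(a+i\kappa)-F(a-i\kappa)}{2i}\,da . \tag{26}$$

Take $A_n=\int f(y)Y_n(y)\,dy$. By (18), (26) and dominated convergence,

$$\frac1n(A_n,M^z_n)\to\frac{K_m}K\int\mu(a)\operatorname{Im}\operatorname{sn}(a+i\kappa,k')\,da . \tag{27}$$

Next apply (26) to $\mathcal K(y,\cdot)$. Since $\psi$ and $\chi$ have period $2i\kappa$, only the jump of $R$ remains:

$$\int\mathcal K(y,y')f(y')\,dy'=\int\mu(a)\,\chi(y-a-i\kappa)\operatorname{Im}R(a+i\kappa)\,da .$$

The integral $\int f(y)\chi(y-a-i\kappa)\,dy$ equals $1/2i$ times the integral of $\mu(w)\chi(w-a)$ around one period of the strip. By the residue theorem it equals $\pi\varrho\,\mu(a)$. Hence

$$\frac1n(A_n,A_n)\to\pi\varrho\int\mu(a)^2\operatorname{Im}R(a+i\kappa)\,da . \tag{28}$$

(iii) *Optimization.* Insert (27) and (28) into (20). The admissible $\mu$ are dense in $L^2[-K',K']$, so we may maximize the integrand pointwise. The result is (22).

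Finally, let $\eta$ be incommensurate. Approximate it by commensurate values at fixed $k$. Their denominators tend to infinity, and upper semicontinuity gives $D_z\ge\lim_m\mathcal D_m(k)=\mathcal D_\infty(k)$. ∎

### 6.3 The free fermion case

The XY chain has $\eta=K$, $m=2$ and $J_y=k'$. Landen's transformation gives $K_2=(1+k')K/2$ and $k_2'=2\sqrt{k'}/(1+k')$.

In (22), substitute $e^{i\theta}=\sqrt{k'}\operatorname{sc}(K/2+ia)$ with $|\theta|\le\pi/2$, and put

$$\omega(\theta)^2=(1+k')^2\cos^2\theta+(1-k')^2\sin^2\theta .$$

Then $d\theta=\omega\,da$, $\operatorname{Im}R(a+i\kappa)=\kappa\omega/\pi$, and $\operatorname{Im}\operatorname{sn}(a+i\kappa,k')=\cos\theta/\sqrt{k'}$. We obtain

$$\mathcal D_2(k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{(1+k')^2\cos^2\theta}{\omega(\theta)^2}\,d\theta=\frac{1+k'}2 .$$

This is the Brillouin zone average of the squared cosine of the Bogoliubov angle, which is the exact plateau of the XY chain [1,2]. Theorem 2 is therefore sharp at $J_z=0$ for every $k$.

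### 6.4 Arbitrary initial states

The commutator in (13) is bounded in operator norm, so it also constrains the dynamics far from equilibrium.

**Theorem 3.** *Let $J_x>J_y>|J_z|$. Let $\mathfrak m(t)$ be the expectation of $\sigma^z_0(t)$ in any translationally invariant state of the infinite chain. Then, for all $t$,*

$$\big|\arccos\mathfrak m(t)-\arccos\mathfrak m(0)\big|\le2\arcsin k . \tag{29}$$

*In particular, the fully polarized state satisfies $\mathfrak m(t)\ge1-2k^2$ at all times.*

**Proof.** Choose $y=K'$, so that $\vec n=(k\operatorname{sn}x,0,\operatorname{dn}x)$. For every $x$, this vector makes an angle of at most $\theta_0=\arcsin k$ with the $z$ axis. Consider the set

$$\mathcal R=\{(u,v)\in[-1,1]^2:\ |\arccos u-\arccos v|\le\theta_0\}.$$

It is convex, because it is defined by $u\ge\ell(v)$ and $v\ge\ell(u)$, where $\ell(v)=\cos\min(\pi,\arccos v+\theta_0)$ is a convex function.

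For a pure state of one spin, the pair $(\langle\sigma^z\rangle,\langle\vec n\cdot\vec\sigma\rangle)$ lies in $\mathcal R$, by the triangle inequality on the sphere. By convexity the same holds for mixed states.

Now take any state of the chain and condition on the outcomes $\epsilon_1,\dots,\epsilon_{j-1}$. Convexity gives $(\langle\sigma^z_j\rangle,\langle q_j\rangle)\in\mathcal R$. Averaging over $j$ gives

$$\big(\langle M^z_n\rangle/n,\ \langle Z_n\rangle/n\big)\in\mathcal R .$$

Apply this to the initial state and to the state evolved with $H'_n$ for a time $t$. By (13), the second coordinates differ by at most $2|t|/n$. By (3), the first coordinates converge to $\mathfrak m(0)$ and $\mathfrak m(t)$. Letting $n\to\infty$ proves (29). The last statement follows from $\cos2\theta_0=1-2k^2$. ∎

Suppose that $k^2<1/2$, and prepare a Gibbs state in a field along $z$, at any temperature, with $\mathfrak m(0)>2kk'$. After the field is switched off, the magnetization stays bounded away from zero forever. Every ensemble built from the eight-vertex transfer matrix and its fused descendants is invariant under spin flips and predicts zero. No such ensemble can describe this quench.

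Eq. (29) also shows that the conservation of $M^z$ in the easy-plane XXZ chain is stable for all times under the XYZ perturbation. The magnetization per site never changes by more than $O(\sqrt{J_x-J_y})$.

## 7. Conclusions

Differentiating the elliptic transfer operator at its scalar point produces almost conserved operators that overlap with the magnetization. As a result, the magnetization of the XYZ chain along its weakest axis is nonergodic at infinite temperature for all couplings $J_x>J_y>|J_z|$. The constraint behind this holds in every translationally invariant state.

Several questions remain open.

(i) Theorem 2 is a lower bound. Its exactness for the XY chain suggests that $D_z=\mathcal D_m(k)$ in general, but we have not proved this. Equality would make the plateau depend on the arithmetic of $\eta/2K$, as hydrodynamic calculations find for a Drude weight of the sine-Gordon model [25].

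(ii) Theorems 1 and 2 concern infinite temperature. Extending them to linear response at finite temperature requires the inner products of $Z_n$ in a Gibbs state.

(iii) We do not know whether $D_x$ and $D_y$ vanish at incommensurate couplings.

(iv) It would be natural to extend the construction to higher spins and to integrable XYZ circuits.
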